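\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\proof}{\noindent\textit{Proof:}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\subdone}{\hfill$\blacksquare$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mbar}{\bar{\mathcal{M}}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
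\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exal}{Exal}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{Moduli stacks of maps for algebraic superstacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adamo and Groechenig showed that stable maps from a Riemann surface to a smooth, projective and split superscheme form a Deligne-Mumford superstack. We remove all three hypotheses and allow the target to be any quasi-separated Artin superstack with affine stabilizers. For a target with no such restriction, the stack of maps from nodal curves is algebraic exactly when its bosonic counterpart is. More generally, we prove the super-geometric form of the Hall-Rydh theorem on mapping stacks, in which the source is any proper flat superstack. The main tool is a necessary and sufficient criterion for algebraicity which needs no obstruction theory.
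\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's moduli space of stable maps \cite{Kontsevich} is the meeting point of enumerative geometry and string theory. For a projective target it is a proper Deligne-Mumford stack \cite{BM}. Gauge theory has since led to targets which are themselves stacks, as in the theory of quasimaps \cite{CKM}. A theorem of Hall and Rydh \cite{HR} covers all of these moduli problems at once: maps from a proper flat source to a quasi-separated algebraic stack with affine stabilizers form an algebraic stack.

In twistor-string theory \cite{Witten} the target has fermionic directions. With this application in mind, Adamo and Groechenig \cite{AG} proved that $\Mbar_{g,n}(X,\beta)$ is a Deligne-Mumford super-stack when $X$ is a smooth, projective and split super-scheme. They used the splitting to project the moduli stack onto its bosonic truncation. They expected the result to hold for non-split targets such as flag superspaces, and suggested that a super-geometric version of Lurie's representability criterion \cite{Lurie} might prove it.

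Much has been built since then. The foundations of super-stacks are laid out in \cite{CV,BHfound}, coarse moduli spaces are constructed in \cite{Peng}, and cotangent complexes in \cite{BHPR}. Ott extended Artin's criteria to super-geometry and applied them to moduli of supercurves \cite{OttArtin,OttCurves}. The results closest to ours are those of Bruzzo, Hern\'andez Ruip\'erez and Polishchuk \cite{BHP}, who constructed Hilbert super-schemes and super-schemes of morphisms, and of Bruzzo and Hern\'andez Ruip\'erez \cite{BHmaps}, who deduced that stable maps from SUSY curves form a Deligne-Mumford super-stack. Both use an embedding of the target in some $\PP^{p|q}$, and a general super-Grassmannian has none \cite{Manin}. Quotients by supergroups are further out of reach: a stack with fermionic stabilizers does not even admit a representable morphism to an ordinary stack.

Our main result treats all of these targets.

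\begin{quotation}
\noindent\textbf{Theorem} \textit{Let $X$ be an algebraic super-stack, locally of finite type over $\C$. Let $\fM_{g,n}(X)$ be the stack of maps to $X$ from nodal curves of genus $g$ with $n$ marked points, and $\Mbar_{g,n}(X)$ the substack of stable maps (see Definition \ref{Stablemap}).}

\textit{(1) $\fM_{g,n}(X)$ is algebraic if and only if the ordinary stack of maps to the bosonic truncation of $X$ is algebraic.}

\textit{(2) If $X$ is quasi-separated with affine stabilizers, then $\fM_{g,n}(X)$ is algebraic and $\Mbar_{g,n}(X)$ is a Deligne-Mumford super-stack.}
\end{quotation}

Part (2) applies to every super-scheme locally of finite type over $\C$, where stability has its usual meaning. Examples show that it becomes false if either of its two hypotheses is dropped. Part (1) says that any failure of algebraicity is already present in ordinary geometry. Nothing in the proof of algebraicity is special to curves, and we obtain the theorem from the following one.

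\begin{quotation}
\noindent\textbf{Theorem} \textit{Let $Z\to S\leftarrow X$ be morphisms of algebraic super-stacks, locally of finite type over $\C$ or over $\Z[\frac12]$. If $Z\to S$ is proper and flat, and $X\to S$ is quasi-separated with affine stabilizers, then $\uHom_S(Z,X)$ is an algebraic super-stack. It is again quasi-separated with affine stabilizers over $S$.}
\end{quotation}

When $Z$ has fermionic directions, the bosonic truncation of $\uHom_S(Z,X)$ is not the ordinary mapping stack of the truncations, so even its algebraicity is not covered by \cite{HR}.

Section \ref{Alg} proves a criterion of the kind proposed in \cite{AG}: a limit preserving super-stack is algebraic if and only if its bosonic truncation is algebraic and it respects certain fiber products of square-zero extensions, including infinite ones. The shape of this statement comes from derived geometry \cite{Lurie}, \cite[Appendix C]{TV}. The use of extensions to detect smoothness is due to Flenner \cite{Flenner}, and compatibility with products underlies Hall's form of Artin's criterion \cite{HallOpen} and Bhatt's approach to openness of versality in \cite{Stacks}. What is special to super-geometry is that products suffice to construct a smooth chart, because fermionic coordinates are nilpotent. In \S\ref{Moduli} we prove the two theorems and examine properness, smoothness and some examples. Section \ref{Conclusion} discusses consequences and what is left open.

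\subsection{A Note on Conventions}

As in \cite{AG}, we now omit the prefix ``super-'' and call the objects of ordinary geometry ``bosonic.'' We fix an excellent bosonic ring $k$ which contains $\frac12$ and has a dualizing complex, for instance $\C$ or $\Z[\frac12]$. A ring is a supercommutative $k$-algebra $A=A_b\oplus A_f$. Modules are $\Z/2$-graded and homomorphisms are even. We write $J_A=A_f+A_f^2$ for the ideal generated by the odd elements, and $\tau_bA=A/J_A$.

A stack $F$ is a stack in groupoids for the \'etale topology on all affine schemes, and its truncation $\tau_bF$ is its restriction to bosonic ones. It is \emph{limit preserving} if $A\mapsto F(A)$ commutes with filtered colimits. It is \emph{algebraic} if it admits a representable smooth surjection from a scheme. Algebraic stacks are taken to be locally of finite type over $k$, or equivalently limit preserving. The only exceptions are the auxiliary stacks called $W$ below, with their thickenings and covers. A bosonic algebraic stack $Y$ is regarded as a stack by $A\mapsto Y(A_b)$.

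We use the basic theory as developed in \cite{BHfound}, and in particular the following facts. A morphism locally of finite presentation is smooth if and only if it is formally smooth. An algebraic stack which is a sheaf is an algebraic space. An algebraic stack is Deligne-Mumford if and only if its stabilizers are unramified. The topological space of an algebraic stack, and the properties of being quasi-separated, separated or proper, depend only on the truncation. ``Affine stabilizers'' is also understood as a condition on the truncation.

\section{Algebraicity in Super-Geometry}
\label{Alg}

We first study how a map to an algebraic stack extends over a thickening of its source. We then show that the properties found in this way characterize algebraic stacks among those with algebraic truncation.

\subsection{Thickenings}

\subsubsection{\textit{Lifting a Point}}

\begin{defn}[Extension]
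An \emph{extension} of a ring $B$ is a surjection $B'\to B$ whose kernel $N$ has square zero. It is \emph{thin} if $J_BN=0$. If $F$ is a stack and $x\in F(B)$, then $\Lift_x(B')$ is the fiber of $F(B')\to F(B)$ over $x$.
\end{defn}

Thus an object of $\Lift_x(B')$ is an object of $F(B')$ with an isomorphism from its reduction to $x$. We use the same notation for the extensions of a morphism $\phi:W\to F$ to a thickening of $W$. If the $B_i$ are extensions of $B$ by $N_i$, then their fiber product $\prod_BB_i$ over $B$ is an extension by $\prod N_i$. All limits of groupoids are $2$-categorical, and $\Tot$ denotes the limit of a cosimplicial object.

\begin{defn}[Homogeneous stack]
A stack $F$ is \emph{homogeneous} if
\[
F(A'\times_AB)\longrightarrow F(A')\times_{F(A)}F(B)
\]
is an equivalence for every extension $A'\to A$ and every homomorphism $B\to A$.
\end{defn}

By induction, the same then holds for every surjection $A'\to A$ with nilpotent kernel.

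Call a point $x\in X(B)$ of an algebraic stack \emph{small} if it lifts to an affine scheme which is smooth over $X$. Every point is small \'etale locally on $\Spec B$, and pullbacks of small points are small.

\begin{lemma}\label{local}
An algebraic stack $X$ is homogeneous. Moreover, the following hold for every small point $x\in X(B)$.
\begin{enumerate}
\item Let $(B_i)$ be a family of extensions of $B$, or a tower of extensions with surjective transition maps, and let $\hat B$ be its limit over $B$. Then $\Lift_x(\hat B)\simeq\lim_i\Lift_x(B_i)$.
\item Let $E^\bullet$ be a cosimplicial extension of $B$ with kernel $K^\bullet$, coaugmented by an extension $B'$ with kernel $N$. If $0\to N\to K^0\to K^1\to\cdots$ is exact, then $\Lift_x(B')\simeq\Tot\Lift_x(E^\bullet)$.
\end{enumerate}
\end{lemma}

\proof Let $u\in U(B)$ lift $x$, where $U$ is affine and smooth over $X$. Let $e:U\to R=U\times_XU$ be the unit. The source map $R\to U$ is smooth, so $\Omega=e(u)^*\Omega_{R/U}$ is a finite projective $B$-module. For an extension $B'$ with kernel $N$, let $L(B')\subset U(B')$ be the set of lifts of $u$, and put $G(N)=\Hom_B(\Omega,N)$.

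Since $U\to X$ is smooth, every lift of $x$ comes from some $u'\in L(B')$. The isomorphisms of lifts which start at $u'$ are the points of $R(B')$ which have source $u'$ and reduce to $e(u)$. They form a $G(N)$-torsor with base point $e(u')$. The derivative of the composition law along the unit is addition, so $G(N)$ acts on $L(B')$, and
\begin{equation}\label{model}
\Lift_x(B')\simeq[L(B')/G(N)].
\end{equation}
This is functorial in $B'\to B$. The functors $L$ and $G$ commute with limits, and $G$ is exact.

Homogeneity says that $\Lift_x(A'\times_AB)\to\Lift_{x_A}(A')$ is an equivalence for each $x\in X(B)$. This is \'etale local on $\Spec B$, so we may take $x$ small. Then the two sides have the same $L$ and the same $G$.

Statement 1 follows from \eqref{model}. For a tower, one uses the surjectivity of $G(N_{i+1})\to G(N_i)$ to make a compatible system of lifts strictly compatible.

For statement 2, an object of the totalization is a point $l\in L(E^0)$ with a $1$-cocycle in $G(K^\bullet)$ relating its two pullbacks. Since $G$ is exact, the cocycle is a coboundary. After translating $l$ we may assume that it is zero. Then $l$ lies in the equalizer of $L(E^0)\rightrightarrows L(E^1)$, which is $L(B')$. Morphisms between such objects are given by elements of $\ker(G(K^0)\to G(K^1))=G(N)$, as required. \done

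\subsubsection{\textit{Cohomology on a Proper Stack}}

For a noetherian algebraic stack $W$, let $D^+_{qc}(W)$ be the bounded below derived category of lisse-\'etale $\cO_W$-modules with quasi-coherent cohomology. We need only formal properties of it, whose proofs \cite{OlssonSheaves} are unaffected by signs. These are descent along smooth hypercovers, the local-to-global spectral sequence for $\Ext$, and adjunction and flat base change for $Rp_*$ when $p$ is a smooth morphism from an affine scheme.

The ideal $J_W$ is nilpotent, so every quasi-coherent sheaf has a finite filtration whose quotients are sheaves on $\tau_bW$. Two bosonic theorems therefore carry over at once. A non-zero quasi-coherent sheaf has a non-zero coherent subsheaf \cite[15.4]{LMB}. If $W$ is proper over a noetherian bosonic ring, then coherent sheaves have finitely generated cohomology groups \cite{OlssonProper}.

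\begin{lemma}\label{coh}
Let $W$ be proper over a noetherian bosonic ring $A$, and let $P$ and $G$ be coherent sheaves on $W$.
\begin{enumerate}
\item If $A$ is complete with respect to an ideal $\fm$, then
\[
\RHom(P,G)\simeq\holim_n\RHom(P,G/\fm^nG).
\]
\item If $A$ has a dualizing complex and $G$ is flat over $A$, then each functor $M\mapsto\Ext^m(P,G\otimes_AM)$ commutes with arbitrary products of $A$-modules.
\end{enumerate}
\end{lemma}

\proof By the local-to-global spectral sequence, $\Ext^m(P,-)$ sends coherent sheaves to finite $A$-modules. By descent along an affine hypercover, it commutes with filtered colimits of quasi-coherent sheaves.

For statement 1, let $t_1,\dots,t_r$ generate $\fm$, and let $K_n$ be the Koszul complex on $t_1^n,\dots,t_r^n$. The complex $\RHom(P,G)$ has finite cohomology modules, so it is derived complete. Hence it is the homotopy limit of the complexes $\RHom(P,G)\otimes K_n=\RHom(P,G\otimes K_n)$. By the Artin-Rees lemma on an affine cover of $W$, the non-zero degrees of $G\otimes K_n$ have pro-zero cohomology. The degree zero cohomology is pro-isomorphic to $(G/\fm^nG)$, and the claim follows.

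Statement 2 is proved by the duality argument of Hall \cite{HallBC}. After changing the parity of $G$ if necessary, we need only treat even modules $M$. Let $\omega$ be a dualizing complex and $D=\RHom_A(-,\omega)$. Since $G$ is flat, $T(M)=\RHom(P,G\otimes_AM)$ is a functor from $D^+(A)$ to itself. If $C$ is bounded with finite cohomology, then resolving it by a bounded above complex of finite free modules gives a natural isomorphism $T(DC)\simeq\RHom_A(C,T\omega)$. Now $T\omega$ is bounded below with finite cohomology, so $T\omega=DE$ for a bounded above complex $E$ of finite free modules. For a finite module $M$ we obtain
\[
T(M)\simeq T(DDM)\simeq\RHom_A(DM,DE)\simeq\RHom_A(E,M).
\]
Both $H^mT$ and $\Ext^m_A(E,-)$ commute with filtered colimits, so they agree on all modules. The second commutes with products. \done

\subsubsection{\textit{Gluing Infinitely Many Thickenings}}

Pullback to an affine cover commutes neither with infinite products nor with completion. The first statement of Lemma \ref{local} therefore does not globalize by descent alone. The next result says that the discrepancy is invisible to algebraic stacks as soon as it is invisible to coherent sheaves.

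Let $W$ be a noetherian algebraic stack with separated diagonal. Let $W\subset W'$ and $W\subset W_i'$ be thickenings by square-zero ideals $N$ and $N_i$, with affine morphisms $W'_i\to W'$ extending the identity of $W$. We assume either that $i$ runs through a set, or that $W_1'\subset W_2'\subset\cdots$ is a sequence of closed immersions under $W$ and over $W'$.

\begin{propn}\label{glue}
Suppose that $N$ and all $N_i$ are modules on a closed substack $W^0\subset W$, and that
\begin{equation}\label{hyp}
\RHom_{W^0}(P,N)\simeq\holim_i\RHom_{W^0}(P,N_i)
\end{equation}
under the natural map, for every coherent sheaf $P$ on $W^0$. Then for every morphism $\phi$ from $W$ to an algebraic stack,
\[
\Lift_\phi(W')\simeq\lim_i\Lift_\phi(W'_i).
\]
\end{propn}

\proof Choose a smooth hypercover $V'_\bullet\to W'$ by affine schemes and put $V_j=V'_j\times_{W'}W$. We can arrange that $\phi$ is small on $V_0$, hence on every $V_j$. The rings of the affine schemes $V'_j\times_{W'}W'_i$ are extensions of $\cO(V_j)$. Let $\hat V_j$ be the spectrum of their limit over $\cO(V_j)$. It is a thickening of $V_j$ by the module $\hat N^j=\lim_iN_i(V_j)$, and $\hat V_\bullet$ is a simplicial scheme over $W'$. Descent and Lemma \ref{local}(1) give
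\[
\lim_i\Lift_\phi(W'_i)\simeq\Tot\Lift_\phi(\hat V_\bullet).
\]
We must compare the right-hand side with $\Lift_\phi(W')$.

We begin with the linear version of this comparison. Let $p_j:V_j\times_WW^0\to W^0$ be the projection, regard $\hat N^j$ as a quasi-coherent sheaf on its source, and put
\[
\cK=\Tot Rp_{\bullet*}\hat N^\bullet\in D^+_{qc}(W^0).
\]
The limit defining $\hat N^j$ is a homotopy limit of modules. So for coherent $P$, adjunction and descent give
\[
\RHom(P,\cK)\simeq\Tot\holim_i\RHom(p_\bullet^*P,p_\bullet^*N_i)\simeq\holim_i\RHom(P,N_i).
\]
By \eqref{hyp}, the cone of $N\to\cK$ is killed by $\RHom(P,-)$ for every coherent $P$. If the cone were non-zero, a non-zero coherent subsheaf of its lowest cohomology sheaf would contradict this. Hence $N\simeq\cK$.

By smooth descent on $W'$ and on each $\hat V_j$, it now suffices to prove that
\begin{equation}\label{localglue}
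\Lift_\phi(T')\simeq\Tot\Lift_\phi(\hat V_\bullet\times_{W'}T')
\end{equation}
whenever $T'=\Spec B'$ is smooth over $W'$ and $\phi$ is small on $T=T'\times_{W'}W=\Spec B$.

The algebraic spaces $V_j\times_WT$ are quasi-compact and separated. Choose an \'etale surjection $Y_0\to V_0\times_WT$ from an affine scheme. Let $Y_j\to V_j\times_WT$ be the fiber product of its pullbacks along the $j+1$ vertex maps. The \v{C}ech nerve of $Y_\bullet\to V_\bullet\times_WT$ is a bisimplicial affine scheme. Write $\Spec C^\bullet$ for its diagonal. \'Etale morphisms lift uniquely to thickenings, so $\hat V_\bullet\times_{W'}T'$ induces an extension $\hat C^\bullet\to C^\bullet$. By \'etale descent, the right-hand side of \eqref{localglue} is $\Tot\Lift_\phi(\hat C^\bullet)$.

By homogeneity we may replace $\hat C^\bullet$ by $E^\bullet=B\times_{C^\bullet}\hat C^\bullet$. This is a cosimplicial extension of $B$, coaugmented by $B'$. Its kernel computes $R\Gamma(V_\bullet\times_WT,\hat N^\bullet)$, which by flat base change is $R\Gamma(T,\cK)\simeq N(T)$. So \eqref{localglue} follows from Lemma \ref{local}(2). \done

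\subsection{A Criterion for Algebraicity}

\begin{defn}[Product condition]
A stack $F$ satisfies the \emph{product condition} if
\[
\Lift_x\Big(\prod\nolimits_AA_i\Big)\longrightarrow\prod_i\Lift_x(A_i)
\]
is an equivalence for every finitely generated ring $A$, every $x\in F(A)$, and every family of thin extensions $A_i\to A$.
\end{defn}

This condition replaces an obstruction theory, by means of the following observation.

\begin{lemma}\label{versal}
Let $F$ be limit preserving and satisfy the product condition. Let $A$ be finitely generated and $x\in F(A)$. Among the pairs $(B,y)$ with $B\to A$ a thin extension and $y\in\Lift_x(B)$, there is one, $(A^\sharp,x^\sharp)$, which is finitely generated and maps to every other.
\end{lemma}

\proof An extension of $A$ is the filtered union of its finitely generated subrings which surject onto $A$. As $F$ is limit preserving, every pair receives a map from a finitely generated pair. The finitely generated pairs form a set up to isomorphism. By the product condition, their product over $A$ is a pair which maps to each of them. Take for $(A^\sharp,x^\sharp)$ a finitely generated pair mapping to this product. \done

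\begin{thm}\label{criterion}
A limit preserving stack $F$ is algebraic if and only if
\begin{enumerate}
\item $\tau_bF$ is a bosonic algebraic stack,
\item $F$ is homogeneous, and
\item $F$ satisfies the product condition.
\end{enumerate}
\end{thm}

\proof Suppose that $F$ is algebraic. The truncation of an atlas gives condition 1, Lemma \ref{local} gives condition 2, and Proposition \ref{glue} with $W=W^0=\Spec A$ gives condition 3.

For the converse, fix a smooth morphism $x_0:\Spec A_0\to\tau_bF$, with $A_0$ bosonic and finitely generated. We will thicken it to a smooth morphism to $F$, one power of the odd ideal at a time.

Let $\sC$ be the category whose objects are surjections $B\to A_0$ with nilpotent kernel, together with a lift of $x_0$ to $B$. A morphism is a homomorphism over $A_0$ together with an isomorphism of lifts. Quotients of an object by ideals in the kernel are again objects, and a morphism which is bijective on rings is an isomorphism. By homogeneity, fiber products along surjections exist in $\sC$ and are computed on the underlying rings. Let $\sC_n$ be the full subcategory of objects with $\tau_bB=A_0$ and $J_B^{n+1}=0$. Call an object $A$ of $\sC_n$ \emph{projective} if every surjection $B\to A$ in $\sC_n$ has a section in $\sC$.

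For any object $B$ of $\sC$, the smoothness of $x_0$ provides a section of $\tau_bB\to A_0$ in $\sC$. Choose one and put
\[
B^\flat=B\times_{\tau_bB}A_0\subset B.
\]
Then $J_{B^\flat}=J_B$ and $\tau_bB^\flat=A_0$. If $B$ surjects onto an object of $\sC_n$, then so does $B^\flat$.

\begin{lemma}\label{first}
The category $\sC_1$ has a finitely generated projective object $A_1$.
\end{lemma}

\proof The rings underlying objects of $\sC_1$ are those of the form $A_0\oplus N$ with $N$ an odd $A_0$-module. Write $A_0[N]$ for this ring with the trivial lift of $x_0$. For $B$ in $\sC_1$, put
\[
H_B(N)=\Hom_{\sC}(B,A_0[N]).
\]
By the product condition, $H_B$ commutes with products, and in particular it is additive. By homogeneity it is left exact. Watts' theorem \cite{Watts} says that such a functor is corepresentable, so $H_B=\Hom(P_B,-)$ for an odd module $P_B$. If $B$ is finitely generated, then $H_B$ commutes with filtered colimits, and so $P_B$ is finite.

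By Lemma \ref{versal}, the finitely generated object $D=(A_0^\sharp)^\flat$ of $\sC_1$ maps to every object of $\sC_1$. Choose an exact sequence $0\to K\to\Phi\to P_D\to0$ with $\Phi$ finite, free and odd. Using the universal morphism $D\to A_0[P_D]$, set
\[
A_1=D\times_{A_0[P_D]}A_0[\Phi].
\]
Then $A_1\to D$ is surjective with kernel $K$. The morphisms out of $A_1$ which kill $K$ are those out of $D$, so $0\to H_D(N)\to H_{A_1}(N)\to\Hom(K,N)$ is exact. Equivalently, $K\to P_{A_1}\to P_D\to0$ is exact. The projection $A_1\to A_0[\Phi]$ gives a map $P_{A_1}\to\Phi$ compatible with the maps from $K$ and to $P_D$. This map is therefore an isomorphism, and $H_{A_1}$ is exact.

Let $B=A_0\oplus N$ be an object of $\sC_1$. The ring isomorphism
\[
B\times_{A_0}B\cong B\times_{A_0}A_0[N],\qquad(b,b')\mapsto\big(b,\ \bar b+(b'-b)\big),
\]
where $\bar b$ is the image of $b$ in $A_0$, is an isomorphism in $\sC$, natural in $B$. Indeed, on both sides the lift of $x_0$ is induced from $B$ along the diagonal. Thus $\Hom_{\sC}(A_1,B)$, which is non-empty, is a torsor under $H_{A_1}(N)$. Since $H_{A_1}$ is exact, $\Hom_{\sC}(A_1,-)$ preserves surjections in $\sC_1$. Hence $A_1$ is projective. \subdone

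\begin{lemma}\label{next}
Let $n\geq1$ and let $A_n$ be finitely generated and projective in $\sC_n$. Then there is a finitely generated projective object $A_{n+1}$ of $\sC_{n+1}$ with $A_{n+1}/J^{n+1}=A_n$.
\end{lemma}

\proof Let $D=(A_n^\sharp)^\flat$. It is a thin extension of $A_n$ by a finite module $I$, and it maps over $A_n$ to every thin extension of $A_n$ in $\sC$. We have $J_D^{n+1}\subset I$ and $J_DI=0$. The surjection $D/J_D^{n+1}\to A_n$ lies in $\sC_n$, so it has a section. Use the section to form
\[
A_{n+1}=D\times_{D/J_D^{n+1}}A_n\subset D.
\]
This is an extension of $A_n$ by the finite module $J_D^{n+1}$. Since $D=A_{n+1}+I$ and $J_DI=0$, a product of two or more odd elements of $D$ equals a product of as many odd elements of $A_{n+1}$. Hence $J_D^{n+1}=J_{A_{n+1}}^{n+1}$. It follows that $A_{n+1}$ lies in $\sC_{n+1}$ and has the required quotient.

Let $\rho:B\to A_{n+1}$ be a surjection in $\sC_{n+1}$. Choose a section of $B/J_B^{n+1}\to A_n$. Then $B\times_{B/J_B^{n+1}}A_n$ is a thin extension of $A_n$, so it receives a morphism from $A_{n+1}$. This gives $\sigma:A_{n+1}\to B$ such that $\rho\sigma$ is the identity modulo $J^{n+1}$. As $J^{n+2}=0$ and $n\geq 1$, the map $\rho\sigma$ fixes every product of $n+1$ odd elements. So $\rho\sigma$ is an automorphism, and $\sigma(\rho\sigma)^{-1}$ is a section of $\rho$. \subdone

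(\emph{End of proof of Theorem \ref{criterion}.}) Suppose that $J_{A_1}$ is generated by $q$ odd elements. Their lifts generate $J_{A_n}$ for every $n$, so $J_{A_n}^{q+1}=0$. The sequence $A_n$ therefore stabilizes at a finitely generated object $(A,x)$, which is projective in $\sC_n$ for all large $n$. Every extension $B\to A$ in $\sC$ has a section, because $B^\flat\to A$ is a surjection in $\sC_n$ for large $n$.

This shows that $x:\Spec A\to F$ is formally smooth. Indeed, suppose we are given an extension $C'\to C$, a homomorphism $A\to C$, and a lift of $x_C$ to $C'$. By homogeneity, $A\times_CC'\to A$ is an extension in $\sC$, and a section of it solves the lifting problem.

It remains to prove representability. Let $T\to F$ be a morphism from an affine scheme, which we may take to be of finite type, and put $F'=\Spec A\times_FT$. If $F'$ is an algebraic space, then $F'\to T$ is formally smooth and locally of finite type, hence smooth. As $x_0$ runs through a smooth cover of $\tau_bF$, these maps cover $T$. So $F$ is algebraic provided that every such $F'$ is an algebraic space.

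The hypotheses of the theorem are stable under fiber products, so they hold for $F'$. We conclude in three steps. If $F$ is a subsheaf of an affine scheme $Y$, then $F'=\Spec A\times_YT$ is affine, so the theorem holds for $F$. If $F$ is any sheaf, then $F'$ is a subsheaf of $\Spec A\times T$, so it is an algebraic space by the first step. For general $F$, the stack $F'$ is a sheaf, so it is an algebraic space by the second step. \done

When the truncation is not known in advance to be algebraic, it is enough to algebraize formal families over bosonic rings.

\begin{corol}\label{artin}
Let $F$ be a limit preserving, homogeneous stack which satisfies the product condition. Suppose that $F(R)\simeq\lim_nF(R/\fm^n)$ for every complete noetherian local bosonic ring $(R,\fm)$. Then $F$ is algebraic.
\end{corol}

\proof We apply Hall's criterion \cite[Theorem A]{HallOpen} to $\tau_bF$. It says that a limit preserving, homogeneous bosonic stack over an excellent ring, with the stated effectivity property, is algebraic under one further condition. For each finitely generated $A$ and each point $x$ over $A$, the automorphism and deformation functors of $x$ must be coherent, and there must be a coherent obstruction theory. Here a functor on $A$-modules is \emph{coherent} if it is the cokernel of a map between functors of the form $\Hom(K,-)$.

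The automorphism and deformation functors are $\pi_1$ and $\pi_0$ of $\Lift_x(A\oplus M)$. They commute with products and with filtered colimits. The argument of Lemma \ref{versal} shows that any such functor is a quotient of $\Hom(K,-)$ for a finite module $K$. The same applies to the kernel of this quotient map, so the functor is coherent.

Let $\Exal_k(A,M)$ be the group of extensions of $A$ by $M$. A presentation of $A$ shows that it is coherent in $M$. Let $I$ be the even part of the kernel of $A^\sharp\to A$. By Lemma \ref{versal}, the extensions to which $x$ lifts form the image of $\Hom(I,M)\to\Exal_k(A,M)$. The cokernel of this map is a coherent obstruction theory. So $\tau_bF$ is algebraic, and Theorem \ref{criterion} applies. \done

\subsubsection*{\textit{Example: The product condition is needed}}

Let $F\subset\A^{1|1}_\C$ consist of the points $(t,\theta)$ such that $(t-1)\cdots(t-m)\theta=0$ for some $m$. This is a limit preserving, homogeneous sheaf with $\tau_bF=\A^1$. It is not algebraic, since the product condition fails for the extensions $\C[t,\theta]/((t-i)\theta)$ of $\C[t]$, where $i\geq1$.

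\section{The Moduli Stack of Maps}
\label{Moduli}

We now apply the criterion, first to maps from an arbitrary proper flat source and then to stable maps from curves.

\subsection{Mapping Stacks}

Given morphisms of algebraic stacks $Z\to S\leftarrow X$, the stack $\uHom_S(Z,X)$ assigns to $T\to S$ the groupoid of $S$-morphisms $Z\times_ST\to X$.

\begin{thm}\label{Hom}
Let $Z$, $S$ and $X$ be locally of finite type over $k$, with $Z\to S$ proper and flat.
\begin{enumerate}
\item $\uHom_S(Z,X)$ is algebraic if and only if its truncation is algebraic.
\item If $X\to S$ is quasi-separated with affine stabilizers, then $\uHom_S(Z,X)$ is algebraic, and it is quasi-separated with affine stabilizers over $S$.
\end{enumerate}
\end{thm}

\proof The statements are smooth local on $S$, so we take $S$ affine. Write $F=\uHom_S(Z,X)$, viewed as a stack over $k$. The fiber of $F(A)$ over a point of $S(A)$ is a fiber of $\Hom(Z_A,X)\to\Hom(Z_A,S)$. Each hypothesis of Corollary \ref{artin} can therefore be checked for the functors $A\mapsto\Hom(Z_A,Y)$ on $\cO(S)$-algebras, where $Y$ is $X$ or $S$. We do so in the first two of the following three lemmas.

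\begin{lemma}\label{Hom1}
For any $X$, the stack $F$ is limit preserving, is homogeneous, and satisfies the product condition.
\end{lemma}

\proof Choose a smooth hypercover $\Spec B^\bullet\to Z$ by affine schemes. Then
\[
\Hom(Z_A,Y)=\Tot Y(B^\bullet\otimes_{\cO(S)}A),
\]
and this is a finite limit because only the degrees $\leq2$ matter. So $F$ is limit preserving. Each $B^j$ is flat over $\cO(S)$, so tensoring with it preserves fiber products along surjections. Homogeneity of $F$ thus follows from that of $Y$.

Let $A_i$ be thin extensions of a finitely generated $\cO(S)$-algebra $A$, with kernels $M_i$ and product $A'$. Put
\[
W=Z_A,\qquad W'=Z_{A'},\qquad W_i'=Z_{A_i},\qquad W^0=Z_{\tau_bA}.
\]
The $M_i$ are $\tau_bA$-modules. By flatness, $N_i=\cO_{W^0}\otimes M_i$ and $N=\cO_{W^0}\otimes\prod M_i$, where the tensor products are over $\tau_bA$. Lemma \ref{coh}(2) gives \eqref{hyp}, and Proposition \ref{glue} gives the product condition. \subdone

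\begin{lemma}\label{Hom2}
Let $W$ be proper over a complete noetherian local bosonic ring $(R,\fm)$, and put $W_n=W\otimes_RR/\fm^n$. If $Y$ is a quasi-separated algebraic stack with affine stabilizers, then $\Hom(W,Y)\simeq\lim_n\Hom(W_n,Y)$.
\end{lemma}

\proof Suppose first that $W$ is bosonic, so that $Y$ may be replaced by $\tau_bY$. Both sides are filtered unions over the quasi-compact open substacks of $Y$, so we may take $Y$ noetherian. The statement is then the consequence of coherent Tannaka duality and Grothendieck's existence theorem recorded in \cite[Theorem 1.1 and \S1]{HR}. That result concerns morphisms over $\Z$. Applying it to $\Spec k$ as well gives the version over $k$.

In general we use induction on the order of nilpotence of $J_W$. This is possible because $W$ is not assumed flat. Let $N$ be the last non-zero power of $J_W$, and $\bar W\subset W$ the closed substack it defines. Let $W_n'\subset W$ be defined by $N\cap\fm^n\cO_W$. Its structure sheaf is $\cO_{\bar W}\times_{\cO_{\bar W_n}}\cO_{W_n}$. Homogeneity, applied on an affine hypercover, gives
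\[
\Hom(W_n',Y)\simeq\Hom(\bar W,Y)\times_{\Hom(\bar W_n,Y)}\Hom(W_n,Y).
\]
Passing to the limit and using the inductive hypothesis for $\bar W$, we find
\[
\lim_n\Hom(W_n',Y)\simeq\lim_n\Hom(W_n,Y).
\]

Now $W$ and $W'_n$ are square-zero thickenings of $\bar W$, with ideals $N$ and $N/(N\cap\fm^n\cO_W)$. By the Artin-Rees lemma, the latter system is pro-isomorphic to $(N/\fm^nN)$. So Lemma \ref{coh}(1) gives \eqref{hyp} on $\bar W$. Proposition \ref{glue}, applied to each morphism $\bar W\to Y$, shows that $\Hom(W,Y)\simeq\lim_n\Hom(W'_n,Y)$. \subdone

Statement 1 of the theorem follows from Lemma \ref{Hom1} and Theorem \ref{criterion}. The algebraicity in statement 2 follows from both lemmas and Corollary \ref{artin}. It remains to control the diagonal.

\begin{lemma}\label{Hom3}
Let $A$ be a finitely generated bosonic $\cO(S)$-algebra and $\phi,\psi\in F(A)$. Let $J$ be the odd ideal of $Z_A$, and suppose that every $J^m/J^{m+1}$ is flat over $A$. Let $I_m$ be the functor, on bosonic $A$-algebras, of isomorphisms between the restrictions of $\phi$ and $\psi$ to the substack defined by $J^{m+1}$. Then $I_m\to I_{m-1}$ is affine for $m\geq1$.
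\end{lemma}

\proof The hypotheses are stable under bosonic base change, so it suffices to consider the fiber over an $A$-point of $I_{m-1}$. Let $W\subset W'$ be defined by $J^m$ and $J^{m+1}$, and put $N=J^m/J^{m+1}$. The given point makes $\phi|_{W'}$ and $\psi|_{W'}$ into two lifts of $\phi|_W$. For an $A$-module $M$, let $\mathcal T(M)$ be the groupoid of lifts of $\phi|_W$ to the trivial thickening of $W$ by $N\otimes_AM$.

By homogeneity, the two lifts give a lift over $\cO_{W'}\times_{\cO_W}\cO_{W'}$. The difference map from this algebra to $\cO_W\oplus N$ turns it into an object $\delta$ of $\mathcal T(A)$. By \eqref{model}, isomorphisms between the two lifts over a bosonic $A$-algebra $A'$ are the same as trivializations of the image of $\delta$ in $\mathcal T(A')$.

Consider the functor which sends $M$ to the set of pairs consisting of a linear map $\mu:A\to M$ and a trivialization of $\mu_*\delta$. It is left exact, by homogeneity and the flatness of $N$. It commutes with products, by Lemma \ref{coh}(2) and Proposition \ref{glue}. So it equals $\Hom(Q,-)$ for some module $Q$, and $\mu(1)$ is given by evaluation at some $q\in Q$. The fiber in question is $\Spec\big(\mathrm{Sym}\,Q/(q-1)\big)$. \subdone

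(\emph{End of proof of Theorem \ref{Hom}.}) Let $\phi,\psi\in F(A)$ be any two points over a finitely generated bosonic $\cO(S)$-algebra, and let $I$ be the bosonic algebraic space of isomorphisms between them. By generic flatness and noetherian induction, $\Spec A$ is a finite union of affine locally closed strata over which Lemma \ref{Hom3} applies. Over each stratum, $I$ is affine over $I_0$. The space $I_0$ is a space of isomorphisms in a bosonic mapping stack with proper flat source. By \cite[Theorem 1.2]{HR}, which is the bosonic case of statement 2, it is quasi-compact and quasi-separated with affine fibers. These three properties can be checked on the strata, so they hold for $I$. \done

\subsection{Moduli of Stable Maps}

From now on $k=\C$. Let $\fM_{g,n}$ be the smooth bosonic algebraic stack of connected, proper nodal curves of genus $g$ with $n$ distinct smooth marked points, and let $\mathfrak C\to\fM_{g,n}$ be its universal curve. By our conventions, a family of such curves over a ring $A$ is pulled back from $A_b$. These are the flat families with bosonic fibers considered in \cite{AG}; see \S2.1 there.

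\begin{defn}[Stable map]\label{Stablemap}
For an algebraic stack $X$, put
\[
\fM_{g,n}(X)=\uHom_{\fM_{g,n}}(\mathfrak C,X\times\fM_{g,n}).
\]
A geometric point $(C,x_1,\dots,x_n,\phi:C\to X)$ is \emph{stable} if it has no non-zero infinitesimal automorphism, even or odd. The families with stable geometric fibers form the substack $\Mbar_{g,n}(X)$.
\end{defn}

A curve over a bosonic ring is bosonic, so
\begin{equation}\label{trunc}
\tau_b\fM_{g,n}(X)=\fM_{g,n}(\tau_bX),
\end{equation}
where the right-hand side is read as a bosonic stack. In most cases stability is a bosonic condition too.

\begin{lemma}\label{stab}
Suppose that $\phi:C\to X$ sends the generic points of $C$ into an open Deligne-Mumford substack of $X$. Then $\phi$ is stable if and only if it is stable as a map to $\tau_bX$.
\end{lemma}

\proof Let $K$ be the ground field. Even infinitesimal automorphisms live over the bosonic ring $K[\epsilon]$, so by \eqref{trunc} they are the same for $X$ and $\tau_bX$. An odd one lives over $K[\theta]$, whose even part is $K$. It therefore acts trivially on the curve, and is an automorphism of the trivial lift of $\phi$. By \eqref{model}, it is \'etale locally a section of a vector bundle on $C$. This section vanishes on the dense open set which maps to the Deligne-Mumford substack. As $C$ is reduced, it is zero. \done

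In particular, for a scheme $X$ we recover Kontsevich's condition, which is the one used in \cite{AG}. The class $\beta=\phi_*[C]$ is locally constant in families, and fixing it gives the open and closed substack $\Mbar_{g,n}(X,\beta)$.

\begin{thm}\label{Main}
Let $X$ be an algebraic stack, locally of finite type over $\C$.
\begin{enumerate}
\item $\fM_{g,n}(X)$ is algebraic if and only if the bosonic stack $\fM_{g,n}(\tau_bX)$ is algebraic. In that case $\Mbar_{g,n}(X)$ is an open Deligne-Mumford substack.
\item These conditions hold if $X$ is quasi-separated with affine stabilizers.
\end{enumerate}
\end{thm}

\proof The universal curve is proper and flat. So the assertions about algebraicity follow from Theorem \ref{Hom} and \eqref{trunc}. In an algebraic stack, the points with a non-zero infinitesimal automorphism form the support of a coherent sheaf, namely the pullback of the relative differentials of the inertia along its unit section. The complement is open. Its stabilizers have zero Lie superalgebra, so they are unramified, and it is Deligne-Mumford. \done

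\subsection{Further properties of the moduli stack}

For a scheme $X$, let $X_b$ be the bosonic scheme defined by the even part of $\cO_X$. The next result collects the properties of the moduli space which are used in twistor-string theory.

\begin{corol}\label{schemes}
Let $X$ be any scheme locally of finite type over $\C$.
\begin{enumerate}
\item $\Mbar_{g,n}(X,\beta)$ is a Deligne-Mumford stack,\footnote{Stacks in \cite{AG} are taken in the fppf topology. The diagonal here is quasi-finite and separated, hence quasi-affine, so fppf descent follows from descent for quasi-affine morphisms as in \cite[10.7]{LMB}.} finite over the bosonic stack $\Mbar_{g,n}(X_b,\beta)$.
\item If $\tau_bX$ is projective, then $\Mbar_{g,n}(X,\beta)$ is proper.
\item If $X$ is smooth, then $\Mbar_{g,n}(X,\beta)$ is smooth at every point with $H^1(C,\phi^*T_X)=0$.
\end{enumerate}
In particular, $\Mbar_{0,n}(X,\beta)$ is smooth and proper for every flag superspace $X$.
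\end{corol}

\proof A locally noetherian scheme is quasi-separated, so Theorem \ref{Main} applies. A map from a curve over $A$ to $X_b$ is the same as a map from the corresponding curve over $A_b$, so $\Mbar_{g,n}(X_b,\beta)$ is bosonic. Composition with $X\to X_b$ is faithful on groupoids, so it gives a representable morphism of moduli stacks. On truncations this is the closed immersion $\Mbar_{g,n}(\tau_bX,\beta)\to\Mbar_{g,n}(X_b,\beta)$. A nilpotent thickening of an affine scheme is affine, and the sheaves $J^m/J^{m+1}$ are coherent on the truncation. Hence the morphism is finite.

For statement 2, the truncation $\Mbar_{g,n}(\tau_bX,\beta)$ is closed in a stack of stable maps to a projective space, which is proper \cite[Theorem 3.14]{BM}.

For statement 3, consider a family over a finitely generated ring $A$ whose fibers satisfy the vanishing condition, which is open. Take an extension of $A$ with kernel $I$ and a lift of the curve. The obstruction to lifting $\phi$ lies in $H^1(C_A,\phi^*T_X\otimes_AI)$. As the fibers are curves, this group equals $H^1(C_A,\phi^*T_X)\otimes_AI$, and it is zero by Nakayama's lemma. So the morphism to $\fM_{g,n}$ is smooth on this locus. The tangent sheaf of a flag superspace is generated by global sections, so the vanishing holds for all maps of genus zero. \done

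\subsubsection*{\textit{Example: Super-Grassmannians}}

The argument of \cite{AG} rests on a retraction of the moduli stack onto its truncation. For most super-Grassmannians there is no such retraction, whatever the genus and degree.

\begin{propn}
Let $X=\Gr(a|b;\C^{p|q})$ with $2\leq a\leq p-2$ and $2\leq b\leq q-2$. If $\Mbar=\Mbar_{g,n}(X,\beta)$ is non-empty, then $\tau_b\Mbar\to\Mbar$ has no retraction. In particular, $\Mbar$ is not split.
\end{propn}

\proof Put $Y=\Gr(1|1;\C^{2|2})$ and $X'=\Gr(a-1|b-1;\C^{p-2|q-2})$. Direct sum embeds $Y\times X'$ in $X$. The truncation of $X$ is a product of two Grassmannians, so $\beta$ is a pair of non-negative degrees. Each factor of $\tau_bX'$ contains a line of the corresponding factor of $\tau_bX$.

There is a stable map $\psi:C\to X'$ of genus $g$, with $n$ marked points and these degrees. If $\beta=0$, take a constant map from a stable curve. Otherwise map $\PP^1$ to the product of the two lines with the given degrees, put the marked points on it, and attach a contracted smooth curve of genus $g$ if $g>0$. The family $\mathrm{id}\times\psi:Y\times C\to X$ defines a morphism $Y\to\Mbar$. It is injective on points, because its members have disjoint images.

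The coarse moduli space of $\tau_b\Mbar$ is projective \cite{FP}. A retraction would thus give a morphism from $Y$ to a projective bosonic scheme which is injective on points. Pulling back $\cO(1)$, we would get a line bundle on $Y$ which is ample on $\tau_bY=\PP^1\times\PP^1$. No such line bundle exists \cite[Chapter 4, \S3]{Manin}. \done

\subsubsection*{\textit{Example: Quotients by supergroups}}

Targets with positive-dimensional stabilizers give other compactifications. Let
\[
X=\big[\uHom(\C^{a|b},\C^{p|q})/\GL(a|b)\big],
\]
where $\uHom$ denotes the affine superspace of linear maps. This stack contains $\Gr(a|b;\C^{p|q})$ as an open substack. Its truncation is the quotient of $\Hom(\C^a,\C^p)\times\Hom(\C^b,\C^q)$ by $\GL(a)\times\GL(b)$.

The $\epsilon$-stable quasimaps of a fixed degree form an open substack of $\fM_{g,n}(\tau_bX)$, which is proper and Deligne-Mumford \cite{CKM}. Consider the open substack of $\fM_{g,n}(X)$ with the same points. It is algebraic by Theorem \ref{Main}, and proper because its truncation is. Quasimaps send generic points into the Grassmannian, so it is Deligne-Mumford by Lemma \ref{stab}. For $a|b=1|0$, this gives a version, for varying curves of any genus, of Witten's compactification by polynomials with common zeros \cite{Witten}.

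\subsubsection*{\textit{Example: The hypotheses on the target are needed}}

Let $E$ be a bosonic elliptic curve and $a\in E(\C)$ a point of infinite order.

First let $X=E/\Z$, where $\Z$ acts by translation by $a$. This is a smooth algebraic space, so its stabilizers are trivial, but it is not quasi-separated. We claim that $\Mbar_{2,0}(X)$ is not algebraic. Let $C_0$ be the stable curve obtained from $E$ by gluing $0$ to $a$. It has a connected $\Z$-cover by a chain of copies $E_m$ of $E$. The maps $E_m\to E$, $z\mapsto z+ma$, define $\phi_0:C_0\to X$, and $\phi_0$ pulls the $\Z$-torsor $E\to X$ back to this cover.

Suppose the stack were algebraic, and let $R$ be its complete local ring at $\phi_0$. It is an algebra over the deformation ring $\C[[t_1,t_2,t_3]]$ of $C_0$, where $t_1$ smooths the node. As $T_X$ is trivial, the relative tangent space is $H^0(C_0,\cO)$ and the obstructions lie in $H^1(C_0,\cO)$. Hence $\dim R\geq3+1-2=2$. In a deformation which keeps the node, the map from the normalization lifts to an isomorphism onto $E$, and the two glued points differ by $a$. Hence $\dim R/(t_1)\leq1$.

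So there is a local homomorphism $R\to\C[[t]]$ which does not kill $t_1$. It extends $\phi_0$ to a curve over $\C[[t]]$ with normal total space. Every $\Z$-torsor on a normal noetherian scheme is trivial, and this contradicts the connectedness of the cover of $C_0$.

Next let $X=BE$, which is quasi-separated but has a non-affine stabilizer. The failure here is of a known kind \cite{Raynaud,HR}. Take a regular smoothing of a nodal cubic over $\C[[t]]$. The connected $\Z$-cover of the cubic extends to all of its infinitesimal neighborhoods. Pushing it out along $1\mapsto a$ gives a formal $E$-torsor whose restriction to the cubic has infinite order. On the regular total space, every $E$-torsor has finite order: this holds at the generic point, and rational sections extend because $E$ contains no rational curves. So this formal point of $\fM_{1,0}(BE)$ is not effective, and the stack is not algebraic.

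\section{Discussion \& Conclusion}
\label{Conclusion}

Theorem \ref{Main} shows that fermionic directions in the target never obstruct the existence of a moduli stack of maps from curves. Smoothness, projectivity and splitness play no part in the existence question. The first two return in Corollary \ref{schemes} as sources of smoothness and properness. When the moduli stack is separated and Deligne-Mumford, as it is for flag superspaces and for the quasimaps above, it has a coarse moduli space by the theorem of Peng \cite{Peng}.

Theorem \ref{Hom} also allows the worldsheet to be supersymmetric, singular, stacky or of higher dimension. Taking $X=BG$, we find that principal bundles for a smooth affine supergroup $G$ form an algebraic stack on every proper scheme, with no projective embedding required. Taking $X=[Y/G]$ gives the stack of fields of a gauged sigma model. Since the class of quasi-separated stacks with affine stabilizers is closed under forming these mapping stacks, such constructions can be iterated.

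Some questions are not settled here. For targets which are not quasi-separated or have non-affine stabilizers, we reduce algebraicity to a bosonic question but do not decide it. We have not determined, for a general non-split target, when the moduli stack is split. Finally, we have said nothing about virtual classes or integration. For targets with fermionic stabilizers, these would be the next step towards a Gromov-Witten theory.

\end{document}
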